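\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\SL}{\mathrm{SL}(m,\mathbb{R})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of exponential growth]
{A short proof of exponential growth for non-stationary Markov-dependent matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_n=g_n\ldots g_1$, where each unimodular matrix $g_j$ is a function of the $j$-th state of a
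non-stationary Markov chain. We give a short, self-contained proof of Goldsheid's theorem on the exponential
growth of $\|S_n\|$, including its general form for blocks of arbitrary length. The proof follows the
conditional probability that $S_nv$ lies in a given ball and integrates its variance over $v\in\R^m$.
It also gives a formula for a lower bound on the rate of growth.
\end{abstract}

\maketitle

\section{Introduction}

Consider random matrices $g_1,g_2,\ldots$ in $\SL$, $m\ge2$, and their products
\[
S_n=g_n\ldots g_1.
\]
The basic criterion for the growth of $S_n$ dates from 1963.

\begin{theorem}[Furstenberg, \cite{F}]
Let the $g_n$ be independent, with common distribution $\nu$ and $\E\ln\|g_1\|<\infty$. If no probability
measure on the unit sphere is invariant under all matrices in $\supp\nu$, then $n^{-1}\ln\|S_n\|$ converges
almost surely to a positive constant.
\end{theorem}

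Virtser \cite{V} replaced independence by dependence through a stationary Markov chain whose transition
operator strictly contracts functions of zero mean. Goldsheid \cite{G} then proved that
$\liminf n^{-1}\ln\|S_n\|>0$ without stationarity and without moment conditions. He also showed that it is
enough to impose the hypotheses on a sequence of blocks of time. These results are Theorems \ref{ThmA}
and \ref{ThmB} below.

The purpose of this paper is to prove both theorems by one short argument. Fix $N$ and $R$, and consider the numbers
\[
a_t=\int_{\R^m}\E\Big[\PP\big(\|g_N\ldots g_{t+1}v\|\le R\ \big|\ \xi_1,\ldots,\xi_t\big)^2\Big]\,dv,
\qquad 0\le t\le N,
\]
where $(\xi_n)$ is the underlying chain. Since the matrices preserve volume, $a_t$ is non-decreasing, and its
increments are differences of variances. We show that it gains a fixed factor across each block.
But $a_N$ is the volume of a ball of radius $R$, while $a_0$ controls $\PP(\|S_N\|\le R)^2$. So this
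probability is exponentially small.

The proof in \cite[Sections 4--7]{G} is shortened in the following ways.
\begin{itemize}
\item There is no operator formula for the expectation, and no estimate of a product of operators.
The extended Hilbert spaces, their projections and the analysis of almost extremal functions in
\cite[Section 5]{G} are replaced by adding two inequalities for variances.
\item A block of any length is treated exactly like one matrix. The auxiliary chain of blocks in
\cite[Section 6]{G} is not needed, nor is a separate treatment of independent matrices.
\item The representation on the sphere and its Jacobian are not used. The only change of variables is linear.
\item The approximation argument of \cite[Lemma 4.3]{G} is replaced by a direct inequality.
Compactness enters once, to say that a positive continuous function has a positive minimum.
\end{itemize}
No result on random matrices is used. We need only conditional expectation and the basic properties of weak convergence.

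\subsection{Motivation}
Goldsheid's theorem has a hypothesis on the chain and a hypothesis on the matrices. In the proof below each
yields one inequality, and so one can see what each contributes to the rate of growth.
The resulting bound has the correct order for slowly mixing chains, and it applies to some non-compact
families of distributions (section \ref{SecAppl}).

\subsection{Some history: related proofs and borrowed ideas}
The closest work is \cite{G}; we know of no other proof of Theorems \ref{ThmA} and \ref{ThmB}.
Deducing growth from the unitary action of matrices on an $L^2$ space, over $\R^m$ or over the sphere, is a
classical method; see \cite{F,V}. From \cite{G} we keep two further ideas: the square of a function defines a
measure on the sphere, and mixing must be used on both sides of a matrix.

For independent matrices, Gorodetski and Kleptsyn \cite{GK} proved linear growth of $\E\ln\|S_n\|$ by an
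entropy argument, and an almost sure law of large numbers under additional moment and irreducibility
assumptions. Our quantity $\Delta(\nu)$ quantifies their ``measures condition'', and we minimize it over a compact
set as they minimize entropy.

The bound on martingale increments in Step 2 of our proof is the one used to bound from below the variance of
additive functionals of non-stationary chains, by Sethuraman and Varadhan \cite{SV} and by
Peligrad \cite[Proposition 13]{P}. Here it is applied to the indicator of $\{\|S_Nv\|\le R\}$.
For unitary matrices sampled along a walk on a finite graph, operator counterparts of Step 3 appear in
\cite[Theorem 5.2]{R} and \cite[Theorem 3.8]{JMRW}; the latter builds on the analysis of the zig-zag
product \cite{RVW}.

\subsection{Organization of the paper}
Section \ref{SecMR} states Goldsheid's theorems and a tail estimate, Theorem \ref{ThmC}, which implies them.
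Section \ref{SecAppl} contains two applications, which are not used later. The tail estimate is proved in
section \ref{SecProof}, and Goldsheid's theorems are read off from it in section \ref{SecEnd}.

\subsection{Some notation and conventions}
We write $\|\cdot\|$ for the Euclidean norm and the associated matrix norm, and $dv$ for Lebesgue measure on $\R^m$.
The direction of $v\ne0$ is $\bar v=v/\|v\|$, a point of the unit sphere $\cS$.
The set $\cP$ of probability measures on $\cS$ is compact in the weak topology, which is given by the metric
\[
d(\kappa,\kappa')=\sup\Big\{\int\psi\,d\kappa-\int\psi\,d\kappa'\ :\ \psi:\cS\to[-1,1]\text{ is $1$-Lipschitz}\Big\}.
\]
For $b\in\SL$ and $\kappa\in\cP$, the measure $b\kappa$ is the image of $\kappa$ under $u\mapsto\overline{bu}$.
Statements in \cite{G} are numbered as in the arXiv version.

\section{Main results}\label{SecMR}

\subsection{The setup}

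\subsubsection{The Markov chain}
Let $(\xi_n)_{n\ge1}$ be a Markov chain on a measurable space $X$, with transition kernels $k_n(x,dy)$.
Let $\mu_n$ be the distribution of $\xi_n$, let $\cF_n=\sigma(\xi_1,\ldots,\xi_n)$, and let $\cF_0$ be trivial.
The formula $(K_n\varphi)(x)=\int\varphi(y)k_n(x,dy)$ defines an operator from $L^2(\mu_{n+1})$ to $L^2(\mu_n)$,
whose restriction to functions of zero mean is denoted by $K_n^0$. As $K_n$ preserves constants and means,
\begin{equation}\label{EqK}
\Var\big((K_n\varphi)(\xi_n)\big)\le\|K_n^0\|^2\,\Var\big(\varphi(\xi_{n+1})\big).
\end{equation}

\subsubsection{The matrices}
Let $g_n=\mathfrak g_n(\xi_n)$, where the maps $\mathfrak g_n:X\to\SL$ are measurable. For $0\le s\le t$ put
$S_{s,t}=g_t\ldots g_{s+1}$, so that $S_{t,t}=I$ and $S_{0,t}=S_t$. We denote the distribution of
$g_{n+l-1}\ldots g_n$ by $\nu_{n,l}$, and that of $g_n$ by $\nu_n$.

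For a probability measure $\nu$ on $\SL$, let $G_\nu$ be the smallest closed group containing $b\tilde b^{-1}$
for all $b,\tilde b\in\supp\nu$. Put also
\begin{equation}\label{EqDelta}
\Delta(\nu)=\inf_{\kappa,\kappa'\in\cP}\int d(b\kappa,\kappa')^2\,\nu(db).
\end{equation}

\begin{definition}
A set $M$ of probability measures on $\SL$ is \emph{admissible} if it is weakly compact and none of the groups
$G_\nu$, $\nu\in M$, fixes an element of $\cP$.
\end{definition}

\subsection{Main results}
The first three statements are Theorems 2.2 and 2.3 and Corollary 2.4 of \cite{G}.

\begin{theorem}[Goldsheid]\label{ThmA}
Let $\|K_n^0\|\le c<1$ and $\nu_n\in M$ for all $n$, where $M$ is admissible. Then for some non-random $\lambda>0$,
almost surely,
\[
\liminf_{n\to\infty}\frac1n\ln\|S_n\|\ge\lambda.
\]
\end{theorem}

From now on $n_j,l_j$ $(j\ge1)$ are positive integers with $n_j+l_j\le n_{j+1}$.

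\begin{theorem}[Goldsheid]\label{ThmB}
Let $c<1$, let $M$ be admissible, and assume that for every $j$

$\mathrm{(i)}$ $\|K^0_{n_j}\|\le c$ and $\|K^0_{n_j+l_j}\|\le c$;

$\mathrm{(ii)}$ $\nu_{n_j+1,l_j}\in M$.

\noindent Then, almost surely,
\begin{equation}\label{EqGrowth}
\liminf_{j\to\infty}\frac1j\ln\|S_{n_j+l_j}\|\ge\lambda,
\end{equation}
where $\lambda>0$ depends only on $m$, $c$ and $M$. In particular, the matrices between the blocks have no
influence on $\lambda$.
\end{theorem}

\begin{corollary}[Goldsheid]\label{Cor}
Theorem \ref{ThmA} remains true if the condition $\nu_n\in M$ is replaced by $\nu_{nk+1,k}\in M$ for a fixed
$k\ge1$ and all $n\ge0$.
\end{corollary}

We shall see that $\inf_M\Delta>0$ for admissible $M$. All three statements then follow from the next estimate,
in which $J(N)=\#\{j:\ n_j+l_j<N\}$.

\begin{theorem}\label{ThmC}
Assume $\mathrm{(i)}$ with $c<1$, and let $\Delta(\nu_{n_j+1,l_j})\ge\delta>0$ for all $j$. Put
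\begin{equation}\label{EqLambda}
\gamma=\frac{(1-c^2)\,\delta}{16},\qquad \lambda=\frac{\ln(1+\gamma)}{2m}.
\end{equation}
Then for all $N\ge1$ and $R>0$
\begin{equation}\label{EqTail}
\PP(\|S_N\|\le R)\le\big(R\,e^{-\lambda J(N)}\big)^{m/2},
\end{equation}
and \eqref{EqGrowth} holds almost surely with this $\lambda$.
\end{theorem}

\begin{remark}
As in \cite{G}, the maps $\mathfrak g_n$ may be random, provided they are jointly measurable and independent of each
other and of the chain. Indeed, $(\xi_n,g_n)$ is then a Markov chain. Its transition operator averages over the
matrix coordinate and then applies $K_n$, so its norm on functions of zero mean is at most $\|K_n^0\|$.
The theorems apply to this chain.
\end{remark}

\section{Two applications of the main results}\label{SecAppl}

Both applications use Theorem \ref{ThmC} with $n_j=j$, $l_j=1$, and the fact that $\Delta(\nu)>0$ when
$\{\nu\}$ is admissible (Lemma \ref{LemComp}).

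\subsection{Slowly mixing chains}
For fixed $\delta$, the rate \eqref{EqLambda} is of order $1-c$ as $c\to1$. This order cannot be improved.
Let $\nu$ be uniform on $X=\{I,A,B\}$, where
\[
A=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad B=\begin{pmatrix}1&-1\\1&0\end{pmatrix},\qquad
BA^{-1}=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
A measure fixed by $BA^{-1}$ is carried by $\{\pm(1,0)^T\}$ and so is not fixed by $A\in G_\nu$. Thus $\{\nu\}$ is admissible.
Let $g_n=\xi_n$, where the chain starts from $\nu$, keeps its state with probability $c$, and otherwise draws a
new state from $\nu$. Then $\nu_n=\nu$ and $\|K_n^0\|=c$. All powers of $A$ and of $B$ have norm at most $2$.
Counting the draws therefore gives $\limsup n^{-1}\ln\|S_n\|\le(1-c)\ln2$ almost surely.

\subsection{Non-compact families of distributions}
Suppose that $\|K_n^0\|\le c<1$ and $\nu_n=p\nu+(1-p)\nu_n'$, where $0<p\le1$, the set $\{\nu\}$ is admissible,
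and the $\nu_n'$ are arbitrary probability measures on $\SL$. By \eqref{EqDelta}, $\Delta(\nu_n)\ge p\Delta(\nu)>0$.
Hence $\|S_n\|$ grows exponentially, although the sequence $(\nu_n)$ need not be tight.

\section{Proof of Theorem \ref{ThmC}}\label{SecProof}

\subsection{Random functions and the proof of Theorem \ref{ThmC}}
By a \emph{random function} we mean a real-valued $F\in L^2(\PP\times dv)$. We write
\[
\|F\|_2^2=\int_{\R^m}\E F(v)^2\,dv,\qquad
D(F)=\int_{\R^m}\Var F(v)\,dv=\|F\|_2^2-\|\E F\|_2^2 .
\]
For a random matrix $g\in\SL$ let $(F\circ g)(v)=F(gv)$. Every realization of $g$ preserves $dv$, so
\begin{equation}\label{EqVol}
\|F\circ g\|_2=\|F\|_2,
\end{equation}
however $F$ and $g$ depend on each other. The following lemma says that $F$ and $F\circ g$ cannot both be nearly
non-random. Its proof is in section \ref{SecLemma}.

\begin{lemma}\label{LemVar}
If $g$ has distribution $\nu$, then every random function $F$, independent of $g$ or not, satisfies
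\[
D(F)+D(F\circ g)\ge\frac{\Delta(\nu)}{16}\,\|F\|_2^2 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{ThmC}]
\textit{Step 1.} Fix $N$ and $R$. For $0\le t\le N$ put
\[
Y_t(v)=\PP\big(\|S_{t,N}v\|\le R\ \big|\ \cF_t\big),\qquad a_t=\|Y_t\|_2^2 .
\]
We compute these probabilities by integrating against the transition kernels. Thus for $t\ge1$, $Y_t(v)$ is a
jointly measurable function of $(\xi_t,v)$, and an $\cF_t$-measurable vector may be substituted for $v$.

The function $Y_N$ is the indicator of the ball of radius $R$, and $Y_0\ge\PP(\|S_N\|\le R)$ on the unit ball.
The volumes of these balls are in the ratio $R^m$, so
\begin{equation}\label{EqEnds}
\PP(\|S_N\|\le R)^2\le R^m\,a_0/a_N .
\end{equation}

\textit{Step 2.} Let $0\le s<t\le N$ and $Z=Y_t\circ S_{s,t}$. Then $Z(v)=\PP(\|S_{s,N}v\|\le R\mid\cF_t)$, whence
\[
Y_s(v)=\E\big(Z(v)\mid\cF_s\big).
\]
By \eqref{EqVol}, $\|Z\|_2^2=a_t$. Jensen's inequality gives $a_s\le a_t$; in particular all $a_t\le a_N$ are finite.
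Since $\E Y_s=\E Z$,
\[
a_t-a_s=D(Z)-D(Y_s).
\]
Suppose now that $s\ge1$ and $\|K_s^0\|\le c$. For fixed $v$, the variable $Z(v)$ is a bounded function of
$\xi_{s+1},\ldots,\xi_t$. By the Markov property, $\E(Z(v)\mid\cF_{s+1})$ has the form $\varphi(\xi_{s+1})$, and
$Y_s(v)=(K_s\varphi)(\xi_s)$. By \eqref{EqK},
\[
\Var Y_s(v)\le c^2\Var\varphi(\xi_{s+1})\le c^2\Var Z(v).
\]
Integration over $v$ gives $D(Y_s)\le c^2D(Z)$, and therefore
\begin{equation}\label{EqIncr}
a_t-a_s\ \ge\ (1-c^2)\,D(Y_t\circ S_{s,t})\ \ge\ (1-c^2)\,D(Y_s).
\end{equation}

\textit{Step 3.} Let $j\le J(N)$, $s=n_j$ and $t=n_j+l_j<N$. By (i), we may apply \eqref{EqIncr} to both pairs
$(s,t)$ and $(t,t+1)$. Add the first bound for $(s,t)$ to the second bound for $(t,t+1)$. Since $S_{s,t}$ has
distribution $\nu_{n_j+1,l_j}$, Lemma \ref{LemVar} yields
\[
a_{t+1}-a_s\ \ge\ (1-c^2)\big[D(Y_t\circ S_{s,t})+D(Y_t)\big]\ \ge\ \gamma a_t\ \ge\ \gamma a_s .
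\]
So the non-decreasing sequence $a_0,\ldots,a_N$ gains a factor of at least $1+\gamma$ on $[n_j,n_j+l_j+1]$.
As $n_j+l_j+1\le n_{j+2}$, the intervals with odd $j\le J(N)$ have disjoint interiors. Hence
\[
a_N\ge(1+\gamma)^{J(N)/2}a_0=e^{m\lambda J(N)}a_0,
\]
which together with \eqref{EqEnds} proves \eqref{EqTail}.

Finally, take $N=n_j+l_j$, so that $J(N)=j-1$, and $R=e^{\lambda(j-1)-\sqrt j}$. The right side of \eqref{EqTail}
is then $e^{-m\sqrt j/2}$. This is summable in $j$, and the Borel--Cantelli lemma gives \eqref{EqGrowth}.
\end{proof}

\subsection{Proof of Lemma \ref{LemVar}}\label{SecLemma}
We may assume that $\|F\|_2=1$. Write $\E F=rf$, where $0\le r\le1$ and $f$ is a non-random function with
$\|f\|_2=1$ (any such function if $\E F=0$). Then
\[
\|F-f\|_2^2=2(1-r)\le2(1-r^2)=2D(F).
\]
In the same way, $\|F\circ g-h\|_2^2\le2D(F\circ g)$ for a non-random $h$ with $\|h\|_2=1$.
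By \eqref{EqVol} and the triangle inequality,
\begin{equation}\label{EqTri}
\|f\circ g-h\|_2^2\le\big(\|f-F\|_2+\|F\circ g-h\|_2\big)^2\le4\big[D(F)+D(F\circ g)\big].
\end{equation}
Let $\kappa,\kappa'\in\cP$ be the images of $h(v)^2dv$ and $f(v)^2dv$ under $v\mapsto\bar v$. For $b\in\SL$ and
continuous $\psi:\cS\to[-1,1]$, the substitution $v\mapsto bv$ and the Cauchy--Schwarz inequality give
\begin{align*}
\int\psi\,d(b\kappa)-\int\psi\,d\kappa'
&=\int_{\R^m}\psi(\overline{bv})\,\big(h(v)^2-f(bv)^2\big)\,dv\\
&\le\|h+f\circ b\|_2\,\|h-f\circ b\|_2\le2\,\|h-f\circ b\|_2 .
\end{align*}
Thus $d(b\kappa,\kappa')^2\le4\|f\circ b-h\|_2^2$. Integrating against $\nu(db)$ we get
$\Delta(\nu)\le4\|f\circ g-h\|_2^2$, and \eqref{EqTri} completes the proof. \qed

\subsection{Comments}
1. For non-random $F=f$, Lemma \ref{LemVar} reads
$\|\E(f\circ g)\|_2^2\le(1-\Delta(\nu)/16)\|f\|_2^2$. This case is a quantitative version, on $\R^m$, of
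\cite[Lemma 4.3]{G}.

2. Neither term in Lemma \ref{LemVar} can be omitted: the first vanishes for $F=f$ and the second for
$F=f\circ g^{-1}$. This is why (i) is used at both ends of a block; compare \cite[Remark 5.9]{G}.

\section{Proof of Theorems \ref{ThmA} and \ref{ThmB}}\label{SecEnd}

\begin{lemma}\label{LemComp}
If $M$ is admissible, then $\inf_{\nu\in M}\Delta(\nu)>0$.
\end{lemma}

\begin{proof}
The map $(b,\kappa)\mapsto b\kappa$ is continuous, because
\[
d(b\kappa,b_0\kappa_0)\le\max_{u\in\cS}\|\overline{bu}-\overline{b_0u}\|+d(b_0\kappa,b_0\kappa_0).
\]
So if $\kappa_i\to\kappa$ and $\kappa_i'\to\kappa'$, the continuous functions $b\mapsto d(b\kappa_i,\kappa_i')^2\in[0,4]$
converge to $d(b\kappa,\kappa')^2$ uniformly on compact sets. A weakly convergent sequence in $M$ is tight.
It follows that the integral in \eqref{EqDelta} is a continuous function of $(\nu,\kappa,\kappa')$, and it attains
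its minimum on the compact metrizable space $M\times\cP\times\cP$.

Suppose the minimum is $0$. At a minimizer, $b\kappa=\kappa'$ for $\nu$-almost all $b$, and by continuity for
all $b\in\supp\nu$. Then $b\tilde b^{-1}\kappa'=\kappa'$ for all $b,\tilde b\in\supp\nu$. The stabilizer of $\kappa'$
is a closed group, so it contains $G_\nu$. This contradicts admissibility.
\end{proof}

\begin{proof}[Proof of Theorems \ref{ThmA}, \ref{ThmB} and Corollary \ref{Cor}]
Theorem \ref{ThmB} follows from Theorem \ref{ThmC} with $\delta=\inf_M\Delta$. Theorem \ref{ThmA} is its case
$n_j=j$, $l_j=1$.

For the corollary take $n_j=jk$ and $l_j=k$, so that $J(N)\ge N/k-2$. Apply \eqref{EqTail} to every $N$, with
$R=e^{\lambda J(N)-\sqrt N}$. By the Borel--Cantelli lemma, $\liminf N^{-1}\ln\|S_N\|\ge\lambda/k$ almost surely.
\end{proof}

\end{document}
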